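\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\osc}{osc}

\title{No dp-minimal order trace defines an infinite \(\F_p\)-vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure is \textit{locally trace definable} in \(M\) if each of its definable relations is the pullback of a definable relation of \(M\) along a map into some \(M^d\). Walsberg introduced this notion, and left open whether a dp-minimal expansion of a linear order can locally trace define an infinite \(\F_p\)-vector space. We prove that it cannot. In particular, the addition tables of the groups \(\F_p^n\) are not semialgebraic of bounded complexity. The proof adapts an invariance argument of Randall Shaw from canonical Ramsey theory. An averaged form of the same argument excludes the \(p\)-adic numbers. We deduce that every infinite field trace definable in an o-minimal structure is elementarily equivalent to a Hahn field over \(\R\) or \(\C\).
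\end{abstract}

\section{Introduction}

We consider first-order structures, and allow parameters in definitions. A relation \(X\subset V^m\) on a set \(V\) is a \textit{trace} in a structure \(M\) if there are a map \(\tau:V\to M^d\) and a definable set \(Y\subset M^{dm}\) such that
\[(v_1,\dots,v_m)\in X\iff(\tau(v_1),\dots,\tau(v_m))\in Y.\]
Nothing is assumed about \(\tau\). When \(M\) is the real field, the traces are the semialgebraic relations of combinatorial geometry. A structure is \textit{locally trace definable} in \(M\) if all of its definable relations are traces in \(M\), and \textit{trace definable} in \(M\) if a single map \(\tau\) serves for all of them.

A structure is \textit{dp-minimal} if no elementary extension \(M\) of it has two uniformly definable sequences \((X_r)_{r\in\mathbb N}\) and \((Y_s)_{s\in\mathbb N}\) of subsets of \(M\) such that, for all \(r,s\), some point lies in \(X_r\) and \(Y_s\) and in no other member of either sequence. By a \textit{dp-minimal order} we mean a dp-minimal expansion of a linear order. Examples include Presburger arithmetic and all o-minimal and weakly o-minimal structures \cite{guide}.

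Trace definability was introduced by Walsberg \cite{notes,trace1,trace2}. It is much weaker than interpretability: for instance, \((\Z;+,<)\) is trace definable in a divisible ordered abelian group. It is therefore natural to ask how much algebra it remembers. Pillay \cite{pillay} proved that an infinite field definable in an o-minimal structure is real closed or algebraically closed, and Walsberg \cite[Section 7]{notes} suggested that the same should hold for trace definable fields. Using work of Chernikov and Starchenko \cite{cs}, he showed that distal structures, among them the o-minimal ones, do not trace define infinite fields of positive characteristic \cite[Proposition 7.4]{notes}.

That argument rests on incidences between points and lines, and so needs the multiplication of the field. It also says nothing about \(\Q_p\), which is itself distal. Walsberg \cite[Section 5]{trace2} later raised the question of whether a dp-minimal order can locally trace define an infinite \(\F_p\)-vector space, and observed that this is equivalent to the same question for infinite rings of positive characteristic. Our main result answers it.

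\begin{theorem}\label{thm:main}
For any prime \(p\), no dp-minimal order locally trace defines an infinite \(\F_p\)-vector space.
\end{theorem}

In fact the graph of addition is already an obstruction, even if its three arguments are encoded by different maps.

\begin{theorem}\label{thm:plus}
Let \(M\) be a dp-minimal order and \(V\) an infinite \(\F_p\)-vector space. There are no maps \(\alpha,\beta,\gamma:V\to M^d\) and definable relation \(R\) such that, for all \(u,v,w\in V\),
\[R(\alpha(u),\beta(v),\gamma(w))\iff u+v=w.\]
\end{theorem}

By compactness, the semialgebraic complexity of the relation \(u+v=w\) on \(\F_p^n\) therefore tends to infinity with \(n\). The method also applies to the \(p\)-adic valuation.

\begin{theorem}\label{thm:padic}
Let \(M\) be a dp-minimal order and \(p\) a prime. There are no maps \(\alpha,\beta:\Z\to M^d\), tuples \(\gamma(B)\in M^d\) and definable relation \(R\) such that, for all \(x,y\in\Z\) and all residue classes \(B\) modulo powers of \(p\),
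\[R(\alpha(x),\beta(y),\gamma(B))\iff x+y\in B.\]
In particular, \(M\) does not locally trace define the field \(\Q_p\).
\end{theorem}

We know of no earlier proof of these theorems even for real closed \(M\). Together with Johnson's classification of fields of finite dp-rank \cite{johnson}, they give the following step towards the trace version of Pillay's theorem.

\begin{corollary}\label{cor:fields}
An infinite field that is trace definable in a dp-minimal order is elementarily equivalent to \(\R((\Gamma))\) or \(\C((\Gamma))\), where \(\Gamma\) is a possibly trivial ordered abelian group with \(\Gamma/p\Gamma\) finite for every prime \(p\).
\end{corollary}

Our method comes from Randall Shaw's proof that regular polygons with a prime number of sides are canonically Ramsey \cite{shaw}, which builds on work of Kříž \cite{kriz}. A colouring of words may use any number of colours, but it has only finitely many local patterns of each size. Randall Shaw uses this to pass to a cube in which these patterns do not depend on the surrounding letters. He then replaces each letter by the list of its translates, and travels round \(\Z/p\Z\) to show that the colouring is constant or injective. We use the same three ideas, with the colours replaced by types.

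\section{Notation and outline}

Throughout, \(M\) is a dp-minimal order. We may name the parameters of \(R\), pass to a countable reduct containing \(<\), and take an elementary extension. So we assume that \(R\) has no parameters, that the language is countable, and that \(M\) is \(\aleph_1\)-saturated and strongly \(\aleph_1\)-homogeneous. We identify truth values with \(0\) and \(1\). A formula \textit{separates} two points if it holds at exactly one of them.

We use two standard properties of a formula \(\varphi(a;b)\) of \(M\), valid for any division of its variables into two tuples.
\begin{itemize}
\item \textit{NIP} \cite{guide}. For large \(D\), there are no tuples \(a_I\) for \(I\subset[D]\) and \(b_r\) for \(r\in[D]\) such that \(\varphi(a_I;b_r)\) holds exactly when \(r\in I\).
\item \textit{Packing} \cite{dudley,haussler}. For each \(\varepsilon>0\) there is \(N\) such that, for any random tuple \(a\) and any \(b_1,\dots,b_N\) for which the events \(\varphi(a;b_r)\) are measurable, two of these events differ with probability at most \(\varepsilon\).
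\end{itemize}

A \textit{\(k\)-parameter word} over a finite alphabet \(\Sigma\) is a word over \(\Sigma\cup\{*_1,\dots,*_k\}\) in which every \(*_i\) occurs, with first occurrences in order. By substitution, such a word of length \(n\) gives a map \(\Sigma^k\to\Sigma^n\), and these maps compose. We use the Graham--Rothschild theorem \cite{gr} in the following form. Given \(n\) and \(r\), if the parameter words of a sufficiently large length with at most \(n\) parameters are \(r\)-coloured, then there is an \(n\)-parameter word \(U\) such that the colour of \(U\circ W\) depends only on the number of parameters of \(W\).

We write a point of \(M^j\) as \((b,t)\), where \(t\) is its last coordinate. A formula \(\theta(b,t;q)\) is a \textit{cut formula} if \(\{t:\theta(b,t;q)\}\) is an initial segment of \(M\) for all \(b\) and \(q\). Any formula not involving \(t\) is a cut formula. To a cut formula \(\theta\) we associate the formula
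\[\theta^-(b;q,q')\ :=\ \forall t\,\big(\theta(b,t;q)\to\theta(b,t;q')\big),\]
which involves one coordinate fewer. We say that points \(P,P'\in M^j\) \textit{cross} \(q,q'\) if \(\theta(P;q)\) and \(\theta(P';q')\) hold, while \(\theta(P;q')\) and \(\theta(P';q)\) fail. Since initial segments are nested,
\begin{equation}\label{eq:cross}
\text{if \(P,P'\) cross \(q,q'\), then \(\theta^-(\cdot\,;q,q')\) separates \(P\) from \(P'\).}
\end{equation}

The proof of Theorem \ref{thm:plus} runs as follows. Given a counterexample, we encode a word \(x\in\F_p^n\) by the point \((\alpha(x),\beta(0))\), and colour \(x\) by the type of this point over the image of \(\gamma\). The relation \(R\) makes this colouring injective. We arrange that types do not depend on surrounding letters, and then prove, one coordinate of \(M^{2d}\) at a time, that the colouring is constant.

At each step, dp-minimality lets us consider only cut formulas. By induction and \eqref{eq:cross}, a cut formula gives a chain of subsets of \(\F_p\). Using NIP twice, we show that this chain is closed under translation, which forces its members to be trivial. For Theorem \ref{thm:padic} we follow the same steps, with Haar measure in place of the Graham--Rothschild theorem.

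\section{Finding a cut formula}

Apart from NIP, the next lemma is all that we need from dp-minimality. The idea of playing a definable family against a sequence of disjoint intervals is familiar from work of Goodrick \cite{goodrick} and Simon \cite{simon}.

\begin{lemma}\label{lem:cut}
For every formula \(\varphi(b,t;q)\) there are \(N\) and a finite set \(\Theta\) of cut formulas \(\theta(b,t;q_1,\dots,q_N)\) with the following property. Suppose that, for \(m,n\in[N]\), the formula \(\varphi(\cdot\,;q_m)\) separates \(P_n\) from \(P'_n\) exactly when \(m=n\). Then for some \(\theta\in\Theta\), the formula \(\theta(\cdot\,;q_1,\dots,q_N)\) is not constant on \(P_1,P'_1,\dots,P_N,P'_N\).
\end{lemma}
\begin{proof}
Suppose not. By compactness there are infinite sequences \(P_n,P'_n,q_n\) with this pattern of separation, such that all the points \(P_n,P'_n\) satisfy the same cut formulas over \(A=\bigcup_nq_n\). By Ramsey's theorem we may pass to a subsequence on which, for \(m\ne n\), the value \(\varphi(P_n;q_m)=\varphi(P'_n;q_m)\) depends only on whether \(m<n\).

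Let \(\psi_m\) say that exactly one of \(\varphi(\cdot\,;q_{2m})\) and \(\varphi(\cdot\,;q_{2m+1})\) holds. One of \(P_{2n},P'_{2n}\) satisfies \(\psi_n\); call it \((b_n,t_n)\). It fails \(\psi_m\) for every \(m\ne n\). The \(b_n\) all have the same type over \(A\), so after applying automorphisms over \(A\) we may assume that they all equal some \(b\). Let \(\rho_n\) be the type of \(t_n\) over \(Ab\). These types are distinct.

We claim that for \(m\ne n\), above any realisation \(t\) of \(\rho_m\) there is a realisation of \(\rho_n\). Indeed, if \(\chi(b,\cdot)\in\rho_n\), then \(\exists t'\,(t'\ge t\wedge\chi(b,t'))\) is a cut formula over \(A\). It holds at \((b,t_n)\), hence at \((b,t_m)\), and hence at \((b,t)\). By saturation some \(t'\ge t\) realises \(\rho_n\), and \(t'\ne t\) because \(\rho_m\ne\rho_n\).

So for any \(L\) there is an increasing sequence made of \(L\) blocks, each realising \(\rho_1,\dots,\rho_L\). Let \(X_r\) be the closed interval spanned by the \(r\)th block, and let \(Y_s=\{t:\psi_s(b,t)\}\). The \(s\)th point of the \(r\)th block lies in \(X_r\) and \(Y_s\) and in none of the other sets. As \(L\) is arbitrary, compactness contradicts dp-minimality.
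\end{proof}

\section{Finding an invariant representation}

In this section and the next we suppose that Theorem \ref{thm:plus} fails, and write \(\F=\F_p\). A \textit{representation} of \(\F^n\) is a triple of maps \(\alpha,\beta,\gamma:\F^n\to M^d\) satisfying the equivalence in that theorem. By assumption, every \(\F^n\) has one. Given a representation, put
\[P_v(x)=(\alpha(x-v),\beta(v)),\]
so that \(R(P_v(x),\gamma(y))\) holds exactly when \(x=y\).

An \textit{array} is a tuple \((v,x,\bar y)\) of words over \(\F\) of equal length, where \(\bar y=(y_1,\dots,y_s)\) and \(s\ge1\). We think of these words as rows. The \textit{type} of the array is the type of \((P_v(x),\gamma(\bar y))\), where \(\gamma(\bar y)=(\gamma(y_1),\dots,\gamma(y_s))\). A column is \textit{trivial} if \(x,y_1,\dots,y_s\) all agree there, and \textit{split} if \(y_1,\dots,y_s\) agree there but \(x\) differs from them. The entry of \(v\) is unrestricted in both cases.

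\begin{lemma}\label{lem:inv}
There are representations of \(\F^n\), one for each \(n\ge0\), such that the type of an array is unchanged by
\begin{enumerate}
\item[(i)] deleting a trivial column, or
\item[(ii)] deleting a split column that lies to the right of another split column.
\end{enumerate}
\end{lemma}
\begin{proof}
By saturation, it is enough to treat a finite set \(\Delta\) of formulas and words of length at most some \(n\). We construct a representation of \(\F^n\), and handle shorter words by padding them with zeros.

Regard a pair of words \((v,w)\) as one word over \(\Sigma=\F^2\), and an array as the tuple of words \((v,x),(v,y_1),\dots,(v,y_s)\) over \(\Sigma\). Suppose that \(U(v,w)=(Lv+h,Lw+h')\), where \(L\) is linear and injective. We may pull a representation back along \(U\), obtaining the representation
\[u\mapsto\alpha(Lu+h'-h),\qquad v\mapsto\beta(Lv+h),\qquad w\mapsto\gamma(Lw+h').\]
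The type of an array in the pullback is the type of its image under \(U\). Every parameter word over \(\Sigma\) gives a map of this form.

Let \(n'=np^2(p-1)\), and start from a representation of a very large power of \(\F\). For \(k\le n'\), colour each \(k\)-parameter word by the truth values of the formulas of \(\Delta\) on all arrays of length \(k\) in the corresponding pullback. The number of colours depends only on \(p\), \(n'\) and \(\Delta\). By the Graham--Rothschild theorem, we can pull back to a representation of \(\F^{n'}\) in which the colour of a parameter word depends only on its number of parameters.

The \textit{reduction} of an array is obtained by deleting all trivial columns and all repeats of earlier columns. Every array is the image of its reduction under a parameter word, with the trivial columns supplied by letters of \(\Sigma\). Hence the truth values of \(\Delta\) on an array of length \(n'\) now depend only on its reduction.

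Finally, pull back along the map \(\sigma:\Sigma^n\to\Sigma^{n'}\) that replaces each letter \(g\) by the block
\[(cg+h)_{c\in\F^\times,\ h\in\Sigma},\]
listed in a fixed order. This is a version of the emulated copy of \cite{shaw}. It turns a trivial column into a block of trivial columns, and a split column into a block consisting of all possible split columns. So neither (i) nor (ii), followed by padding, changes the reduction of the image under \(\sigma\).
\end{proof}

\section{Finding a monochromatic \(\F_p^n\)}

We now work with the representations of Lemma \ref{lem:inv}, and write \(P(x)=P_0(x)\). Juxtaposition denotes concatenation, and \(\pi\bar y\) means \((\pi y_1,\dots,\pi y_s)\). In the next two lemmas, \(x\), \(x'\) and the words of \(\bar y\) all have the same length.

\begin{lemma}\label{lem:far}
If \(\pi\ne\pi'\) are words of equal length, then \(P(\pi x)\) and \(P(\pi x')\) have the same type over \(\gamma(\pi'\bar y)\).
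\end{lemma}
\begin{proof}
Suppose that \(\varphi(\cdot\,;\gamma(\pi'\bar y))\) holds at \(P(\pi x)\) and fails at \(P(\pi x')\). For \(I\subset[D]\), let \(x^I\) be \(\pi\) followed by \(D\) blocks, the \(r\)th being \(x\) if \(r\in I\) and \(x'\) otherwise. Let \(\bar y^r\) be \(\pi'\) followed by \(D\) blocks, the \(r\)th being \(\bar y\) and the others zero.

In the array \((0,x^I,\bar y^r)\), the prefix contains a split column, and every column of a block other than the \(r\)th is trivial or split. We may therefore delete those blocks. Thus \(\varphi(P(x^I);\gamma(\bar y^r))\) holds exactly when \(r\in I\), contradicting NIP.
\end{proof}

\begin{lemma}\label{lem:shift}
For letters \(g,h\in\F\), the type of \((P(gx),\gamma(h\bar y))\) is unchanged when \(1\) is added to both \(g\) and \(h\).
\end{lemma}
\begin{proof}
For \(c\in\F\), let \(T(c,g,h)\) be the type of the array \((c0\dots0,gx,h\bar y)\). It suffices to show that, for all \(g,h\),
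\[T(0,g,h)=T(1,g,h)\qquad\text{and}\qquad T(0,g,h)=T(1,g+1,h+1).\]
In \(\F^D\), let \(e_r\) be the \(r\)th basis vector, let \(1_I\) be the indicator of \(I\subset[D]\), and let \(\mathbf g,\mathbf h\) be the constant words with letters \(g,h\). Put \(v=1_I0\dots0\).

For the first equality, consider the array \((v,\pi x,\pi'\bar y)\) with
\[\pi=\mathbf g,\qquad \pi'=\mathbf g+(h-g)e_r.\]
All columns of the prefix except the \(r\)th are trivial. So its type is \(T(1,g,h)\) if \(r\in I\), and \(T(0,g,h)\) otherwise. But \(P_v(\pi x)\) depends only on \(I\), and \(\gamma(\pi'\bar y)\) only on \(r\). By NIP the two types are equal.

For the second, take instead
\[\pi=\mathbf h+1_I+(g-h)e_r,\qquad \pi'=\mathbf h+1_I.\]
Now the type is \(T(1,g+1,h+1)\) if \(r\in I\), and \(T(0,g,h)\) otherwise. This time \(\alpha(\pi x-v)\) depends only on \(r\), while \(\beta(v)\) and \(\gamma(\pi'\bar y)\) depend only on \(I\). So NIP applies again.
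\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
For \(x,x'\in\F^n\), write \(x\sim_jx'\) if the first \(j\) coordinates of \(P(x)\) and of \(P(x')\) have the same type over \(\gamma(\F^n)\). We show by induction on \(j\) that, for every \(n\), the relation \(\sim_j\) has a single class. This is clear for \(j=0\). For \(j=2d\) it is a contradiction, since \(R(\cdot\,,\gamma(x))\) separates \(P(x)\) from every other \(P(x')\).

Suppose that the claim holds for \(j-1\) but not for \(j\). Then some formula \(\varphi(\cdot\,;\gamma(\bar y))\) in the first \(j\) coordinates separates some \(P(x)\) from some \(P(x')\). Take \(N\) from Lemma \ref{lem:cut}, and distinct words \(\pi_1,\dots,\pi_N\) of equal length. By Lemmas \ref{lem:inv}(i) and \ref{lem:far}, the formula \(\varphi(\cdot\,;\gamma(\pi_m\bar y))\) separates \(P(\pi_lx)\) from \(P(\pi_lx')\) exactly when \(l=m\). So Lemma \ref{lem:cut} gives a cut formula \(\theta\) in the first \(j\) coordinates, and new words \(x,x',\bar y\), such that
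\[\theta(P(x);\gamma(\bar y))\text{ holds}\qquad\text{and}\qquad\theta(P(x');\gamma(\bar y))\text{ fails.}\]

For \(g\in\F\), let
\[S_g=\{h\in\F:\theta(P(gx);\gamma(h\bar y))\}.\]
These sets form a chain. Indeed, two incomparable ones would give a crossing, and then \eqref{eq:cross} would contradict the induction hypothesis. By Lemma \ref{lem:shift} we have \(S_1=S_0+1\). Thus \(S_0\) and \(S_0+1\) are nested and have the same size, so they are equal, and \(S_0\) is either empty or all of \(\F\). By Lemma \ref{lem:inv}(i) we have \(0\in S_0\). Hence \(\theta(P(0x);\gamma(1\bar y))\) holds.

The same argument applies to \(x'\), except that now the set corresponding to \(S_0\) omits \(0\), and so is empty. Hence \(\theta(P(0x');\gamma(1\bar y))\) fails. This contradicts Lemma \ref{lem:far}.
\end{proof}

Theorem \ref{thm:main} follows by taking \(\alpha=\beta=\gamma\).

\section{Finding invariance in \(\Z_p\)}

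Suppose now that \(\alpha,\beta,\gamma,R\) contradict Theorem \ref{thm:padic}. Let \(G=\Z_p\), with its completed Haar measure, and let \(G_i=p^iG\). We identify each residue class \(B\) with its closure in \(G\). Let \(A\) be the countable set of coordinates of the tuples \(\gamma(B)\). In this section, all parameters \(q\) come from \(A\).

We twice use the following standard fact \cite[Theorem 6.10]{kallenberg}. A probability measure on the product of \(G\) with a compact metric space, whose first marginal is Haar measure, is the law of \((x,\xi(x,\omega))\) for some measurable \(\xi\), where \(x\in G\) and \(\omega\in[0,1]\) are uniform and independent.

We first pass to a measurable limit. The approximation by finite partitions used here is as in work of Lovász and Szegedy \cite{ls}.

\begin{lemma}\label{lem:limit}
There is a map \(P:G^2\to M^{2d}\) such that
\begin{enumerate}
\item[(i)] \(\varphi(P(x,y))\) is measurable in \((x,y)\) for each formula \(\varphi\) over \(A\);
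\item[(ii)] for almost all \((x,y)\) and all \(B\), the relation \(R(P(x,y),\gamma(B))\) holds exactly when \(x+y\in B\);
\item[(iii)] for almost all sequences \((x_r),(y_s)\) in \(G\), there are \(a_r,b_s\in M^d\) such that \((a_r,b_s)\) and \(P(x_r,y_s)\) have the same type over \(A\) for all \(r,s\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\Phi\) be the countable set of formulas \(\varphi(a,b)\) over \(A\). A \textit{table} is a measurable map \(T:G^2\to\{0,1\}^\Phi\). Call a finite assignment of truth values to formulas \(\varphi(a_r,b_s)\) \textit{forbidden} if no tuples of \(M\) realise it. We will find a table that satisfies (ii), and for which the values \(T(x_r,y_s)\) almost surely contain no forbidden assignment. By saturation we may then take \(P(x,y)\) to realise \(T(x,y)\) almost everywhere.

Let \(x,y\) be independent and uniform in \(\{0,\dots,p^k-1\}\). Fix \(\varphi\in\Phi\) and \(m\ge1\). By packing there are integers \(x_1,\dots,x_N\), with \(N\) independent of \(k\), such that each function \(y\mapsto\varphi(\alpha(x),\beta(y))\) differs with probability at most \(2^{-m}\) from the one given by some \(x_r\). Label \(x\) by such an \(r\), and label \(y\) by the vector \((\varphi(\alpha(x_r),\beta(y)))_{r\le N}\).

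Doing this for all \(\varphi\) and \(m\) gives \(x\) and \(y\) labels \(\xi\) and \(\zeta\) in fixed countable products of finite sets. There are continuous \(\{0,1\}\)-valued functions \(F_{\varphi,m}(\xi,\zeta)\), independent of \(k\), that equal \(\varphi(\alpha(x),\beta(y))\) with probability at least \(1-2^{-m}\).

Let \(k\to\infty\) along a subsequence on which \((x,\xi)\) and \((y,\zeta)\) converge in law. The probabilities of clopen events converge, and in the limit \(x\) and \(y\) are uniform in \(G\). By the Borel--Cantelli lemma, \(F_{\varphi,m}\) converges almost surely to some \(F_\varphi\) as \(m\to\infty\). The values \(F_\varphi\) almost surely satisfy (ii). On independent copies \((x_r,\xi_r)\) and \((y_s,\zeta_s)\), they give each forbidden assignment probability zero, since the values \(F_{\varphi,m}\) give it probability \(O(2^{-m})\).

Now write \(\xi=\xi(x,\omega)\) and \(\zeta=\zeta(y,\omega')\), so that each pair \((\omega,\omega')\) gives a table \(T_{\omega,\omega'}\). Let \(T\) lie in the support of the law of this random table, for the topology of convergence in measure. Then \(T\) satisfies (ii).

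Suppose that \(T\) gives positive probability to a forbidden assignment with indices \(r,s\le n\). The probability stays positive if the \((r,s)\) entry is instead read from any table \(T_{rs}\) in a small neighbourhood \(\mathcal U\) of \(T\). The set of \((\omega,\omega')\) with \(T_{\omega,\omega'}\in\mathcal U\) has positive measure. So by Hölder's inequality, independent \(\omega_r,\omega'_s\) satisfy \(T_{\omega_r,\omega'_s}\in\mathcal U\) for all \(r,s\le n\) with positive probability. This contradicts the property of the \(F_\varphi\) established above.
\end{proof}

Put \(P_y(w)=P(w-y,y)\). To \textit{sample at scale \(i\)}, choose a uniform coset \(C\) of \(G_i\), and then choose \(y\in G\), \(\eta\in G_i\) and \(w,w',z,z'\in C\) uniformly and independently. We write \(\Pr_i\) for the resulting probability. With this sampling, define
\[e_\varphi(i)=\E_w\,\sup_q\,\Pr_{y,w'}\big[\varphi(\cdot\,;q)\text{ separates }P_y(w)\text{ from }P_y(w')\big].\]
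We call \(\varphi\) \textit{regular} if \(e_\varphi(i)\to0\). This takes the place of being monochromatic. Taking \(B\) to be a very small ball around \(w\) shows that \(e_R(i)=1\), so \(R\) is not regular.

Suppose that \(w_1,\dots,w_L\) are random points, each uniform in \(C\), and that \(q\) is a random parameter, with \((C,w_1,\dots,w_L,q)\) independent of \(y\). Comparing each \(w_l\) with a fresh point of \(C\) gives
\begin{equation}\label{eq:const}
\Pr\big[\varphi(\cdot\,;q)\text{ is not constant on }P_y(w_1),\dots,P_y(w_L)\big]\le L\,e_\varphi(i).
\end{equation}

Let \(\K_\varphi\) be the closure in \(L^1(G^2)\) of the functions \(f_q(y,w)=\varphi(P_y(w);q)\). By packing, it is compact. We will use the fact that translation is uniformly continuous on compact subsets of \(L^1\). The next two lemmas correspond to Lemmas \ref{lem:far} and \ref{lem:shift}.

\begin{lemma}\label{lem:far2}
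Suppose that \(\varphi\) is not regular. Then there are \(\varepsilon>0\) and, for infinitely many \(k\), measurable choices of parameters \(z\mapsto q_k(z)\) with the following property. Fix \(N\) and \(i\), and sample \(y\) and \(C\) at scale \(i\). Independently for \(n\in[N]\), choose uniform \(z_n\in C\) and \(z'_n\in z_n+G_k\). Then, with probability at least \(\varepsilon^N-o(1)\) as \(k\to\infty\),
\begin{equation}\label{eq:diag}
\varphi(\cdot\,;q_k(z_m))\text{ separates }P_y(z_n)\text{ from }P_y(z'_n)\text{ exactly when }m=n.
\end{equation}
\end{lemma}
\begin{proof}
Choose \(\varepsilon\) such that \(e_\varphi(k)>2\varepsilon\) for infinitely many \(k\). For these \(k\), let \(q_k(z)\) be the first parameter in a fixed enumeration that comes within \(\varepsilon\) of the supremum at \(z\). Each separation with \(m=n\) then has probability at least \(\varepsilon\). Given \(y\) and \(C\), these \(N\) events are independent and equally likely. By Jensen's inequality they all occur with probability at least \(\varepsilon^N\).

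For \(m\ne n\), condition on \(z_m\). The parameter is then fixed, and \((y,z_n)\) is uniform in \(G\times C\). So separation has probability at most
\[p^i\sup\big\{\|f(y,w+\delta)-f(y,w)\|_1:f\in\K_\varphi,\ \delta\in G_k\big\},\]
which tends to zero as \(k\to\infty\).
\end{proof}

A \textit{kernel} for \(\varphi\) is a measurable function \(H:G^3\to\{0,1\}\) with \(H(\cdot\,,\cdot\,,z)\in\K_\varphi\) for almost all \(z\). It is \textit{basic} if \(H(y,w,z)=\varphi(P_y(w);q(z))\) for some measurable choice of parameters \(q(z)\). Every kernel is an \(L^1\) limit of basic kernels.

\begin{lemma}\label{lem:shift2}
For any kernel \(H\), we have \(\Pr_i[H(y,w+\eta,z+\eta)\ne H(y,w,z)]\to0\) as \(i\to\infty\).
\end{lemma}
\begin{proof}
Let \(J(y,u,x)\) be either \(H(y,u,x)\) or \(H(y,x+y,u+y)\). We claim that for each \(\varepsilon>0\) there is \(N\), depending only on \(\varphi\) and \(\varepsilon\), such that for almost all \((u,x_1,\dots,x_N)\), two of the functions \(J(\cdot\,,u,x_r)\) are at distance at most \(\varepsilon\) in \(L^1(G)\). This property passes to \(L^1\) limits, so we may assume that \(H\) is basic.

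In the first case \(J(y,u,x_r)=\varphi(P_y(u);q(x_r))\), and the claim is just packing. In the second case \(J(y,u,x_r)=\varphi(P(x_r,y);q(u+y))\). By Lemma \ref{lem:limit}(iii), for almost every sequence \((y_s)\) we can write
\[J(y_s,u,x_r)=\varphi(a_r,b_s;q(u+y_s)).\]
Apply packing with the \(a_r\) as the fixed tuples and \((b_s,q(u+y_s))\) as the random tuple, where \(s\) is uniform in \([L]\). The claim follows from the law of large numbers as \(L\to\infty\).

Hence, for almost every \(u\), the essential range of \(x\mapsto J(\cdot\,,u,x)\) is compact in \(L^1(G)\), and translation is uniformly continuous on it. Take uniform \(y,u\in G\), \(x\in u+G_i\) and \(\eta\in G_i\). By dominated convergence, \(J(y+\eta,u,x)=J(y,u,x)\) with probability tending to \(1\). For our two choices of \(J\), this says that each of
\[H(y+\eta,w,z)=H(y,w,z),\qquad H(y+\eta,w+\eta,z+\eta)=H(y,w,z)\]
holds with \(\Pr_i\)-probability tending to \(1\). Since \((y,w+\eta,z+\eta,\eta)\) has the same law as \((y,w,z,\eta)\), the two statements combine to give the lemma.
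\end{proof}

For a kernel \(H\), put \(\osc_i(H)=\Pr_i[H(y,w,z)\ne H(y,w',z)]\). As before, a chain that is closed under translation must be trivial.

\begin{lemma}\label{lem:osc}
Let \(\theta\) be a cut formula such that \(\theta^-\) is regular. Then \(\osc_i(H)\to0\) for every kernel \(H\) for \(\theta\).
\end{lemma}
\begin{proof}
Given \(y\) and \(C\), let \(S_w=\{z\in C:H(y,w,z)=1\}\), and let \(\mu\) be the uniform measure on \(C\). Then \(\osc_i(H)\) is the expectation of
\[\mu(S_w\triangle S_{w'})=|\mu(S_w)-\mu(S_{w'})|+2\min\{\mu(S_w\setminus S_{w'}),\mu(S_{w'}\setminus S_w)\}.\]
Write \(w'=w+\eta\). As \(C+\eta=C\), the first term is at most \(\mu((S_w+\eta)\triangle S_{w+\eta})\), whose expectation tends to zero by Lemma \ref{lem:shift2}.

The square of the minimum is at most the probability that \(z\in S_w\setminus S_{w'}\) and \(z'\in S_{w'}\setminus S_w\). For a basic kernel, this event says that \(P_y(w),P_y(w')\) cross \(q(z),q(z')\). By \eqref{eq:cross} and \eqref{eq:const}, it has \(\Pr_i\)-probability at most \(2e_{\theta^-}(i)\). For fixed \(i\), this bound passes to \(L^1\) limits. So the expectation of the second term also tends to zero.
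\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:padic}]
We show by induction on \(j\) that every formula involving only the first \(j\) coordinates of \(P\) is regular. This is clear for \(j=0\), and for \(j=2d\) it contradicts \(e_R(i)=1\). Assume that it holds for \(j-1\).

First suppose that a cut formula \(\theta\) in the first \(j\) coordinates is not regular. Apply Lemma \ref{lem:far2} to \(\theta\) with \(N=3\). By \eqref{eq:const}, with probability at least \(\varepsilon^3-36e_{\theta^-}(i)-o(1)\), condition \eqref{eq:diag} holds and \(\theta^-\) is constant on the six points for each ordered pair of the three parameters. In that case there are no crossings among them.

Put \(a_{nm}=\theta(P_y(z_n);q_k(z_m))\). On the above event, \(a_{nm}\ne a_{mn}\) for \(n\ne m\). For otherwise we could take from each of the \(n\)th and \(m\)th pairs the point at which its own parameter gives the opposite value, and these two points would give a crossing. It follows that \(a_{nm}\ne a_{n'm}\) for some ordering \(m,n,n'\) of \(1,2,3\), since we cannot have three pairwise different truth values. Let \(H_k\) be the basic kernel given by \(q_k\). By symmetry, for all sufficiently large \(i\),
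\[\liminf_k\ \osc_i(H_k)\ge\varepsilon^3/4.\]

Pass to a subsequence on which the law of \((z,f_{q_k(z)})\) converges in \(G\times\K_\theta\). The limit is the law of \((z,H_\omega(\cdot\,,\cdot\,,z))\) for some random kernel \(H_\omega\) independent of \(z\). For fixed \(i\), the probability that \(f(y,w)\ne f(y,w')\), for uniform \(y\in G\) and \(w,w'\in z+G_i\), is a continuous function of \((z,f)\). Hence \(\E_\omega\osc_i(H_\omega)\ge\varepsilon^3/4\) for all large \(i\). By dominated convergence, this contradicts Lemma \ref{lem:osc}. So all cut formulas in the first \(j\) coordinates are regular.

Now suppose that an arbitrary formula \(\varphi\) in these coordinates is not regular. Take \(N\) and \(\Theta\) from Lemma \ref{lem:cut}, and apply Lemma \ref{lem:far2}. Whenever \eqref{eq:diag} holds, some \(\theta\in\Theta\) is not constant on the \(2N\) points. Using \eqref{eq:const} and letting \(k\to\infty\), we obtain
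\[\varepsilon^N\le2N\sum_{\theta\in\Theta}e_\theta(i).\]
This is false for large \(i\), which completes the induction.

Finally, the relation \(v_p(x+y-z)\ge v_p(u)\) is definable in \(\Q_p\). If it were a trace in \(M\) by a map \(\tau\), then we could take \(\alpha=\beta=\tau\) and \(\gamma(z+p^k\Z)=(\tau(z),\tau(p^k))\) for \(0\le z<p^k\), padding the tuples to a common length.
\end{proof}

\section{Finding a Hahn field}

We use the following part of the classification due to Johnson \cite{johnson} and Halevi, Hasson and Jahnke \cite{hhj}. An infinite field \(K\) of finite dp-rank has a possibly trivial henselian defectless valuation \(v\) whose residue field is either algebraically closed of characteristic \(p>0\), or elementarily equivalent to a local field of characteristic zero. In the first case, \([-v(p),v(p)]\subset p\cdot vK\).

\begin{proof}[Proof of Corollary \ref{cor:fields}]
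Let \(K\) be the field. It has finite dp-rank, as this is preserved by trace definability \cite{trace1}, so we may take \(v\) as above. An interpretable structure is trace definable, by choosing representatives. So by Theorem \ref{thm:main}, \(K\) interprets no infinite \(\F_p\)-vector space. In particular it has characteristic zero.

Suppose that the residue field is elementarily equivalent to a finite extension of \(\Q_p\). Composing valuations gives a henselian valuation on \(K\) with residue characteristic \(p\) and an element \(\pi\) of least positive value. For a prime \(\ell\ne p\), its valuation ring is defined by Julia Robinson's formula, which says that \(1+\pi x^\ell\) is an \(\ell\)th power. This valuation restricts to the \(p\)-adic one on \(\Z\), contradicting Theorem \ref{thm:padic} as for \(\Q_p\).

Suppose next that the residue field is algebraically closed of characteristic \(p\). Let \(\Lambda\) be the convex subgroup of \(vK\) generated by \(v(p)\), which is \(p\)-divisible. If it is not divisible, choose a prime \(\ell\ne p\) and \(a\in K\) with \(v(a)\in\Lambda\setminus\ell\Lambda\). By Hensel's lemma, the nonzero \(\ell\)th powers are the elements with value in \(\ell\cdot vK\). So the additive group
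\[I=\{x:\ell v(x)>v(a)\}=\{x:x^\ell+a\text{ is not an \(\ell\)th power}\}\]
is definable. Let \(m\) be the least integer with \(p^m\in I\). The elements \(p^mu\), for units \(u\) with distinct residues, are distinct modulo \(pI\). Thus \(I/pI\) is an infinite \(\F_p\)-vector space, a contradiction. So \(\Lambda\) is divisible. The residue field of the coarsening of \(v\) by \(\Lambda\) then has characteristic zero, and carries a henselian defectless valuation with divisible value group and algebraically closed residue field. It is therefore algebraically closed.

In every remaining case, \(K\) has a henselian valuation, with value group \(\Gamma\) say, whose residue field is real closed or algebraically closed of characteristic zero. By the Ax--Kochen--Ershov theorem, \(K\) is elementarily equivalent to \(\R((\Gamma))\) or \(\C((\Gamma))\). For every prime \(p\), the group \(\Gamma/p\Gamma\) is a quotient of the interpretable \(\F_p\)-vector space \(K^\times/(K^\times)^p\), and so is finite.
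\end{proof}

\section{Concluding remarks}

Neither hypothesis on \(M\) can be dropped. An infinite \(\F_p\)-vector space and the field \(\Q_p\) are themselves dp-minimal. An ordered abelian group \(\Gamma\) with \(\Gamma/p\Gamma\) infinite is an NIP order that interprets an infinite \(\F_p\)-vector space.

The uniformity in Theorem \ref{thm:padic} is also essential. If \(\alpha\) and \(\beta\) may depend on the modulus \(p^k\), then we can embed \(\Z/p^k\Z\) in the circle. If \(R\) may depend on the modulus, then Presburger arithmetic suffices.

For this reason, our argument stops short of the full trace version of Pillay's theorem. Corollary \ref{cor:fields} leaves the case in which \(\Gamma\) is not divisible. There the field defines congruences on its value group, but with a different formula for each modulus, so Theorem \ref{thm:padic} does not apply. The simplest remaining case is the following.

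\begin{question}
Is the field \(\C((t))\) trace definable in an o-minimal structure?
\end{question}

\end{document}
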